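\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ang}{\operatorname{ang}}
\newcommand{\Sq}{\vec S_q}
\newcommand{\Ss}{\vec S_s}
\newcommand{\SQ}{\vec S_Q}

\begin{document}

\title{\textsf{Mixing Angle of $\varXi_Q-\varXi_Q'$ in Heavy Quark Effective Theory and the $1/N_c$ Expansion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\varXi_Q-\varXi_Q'$ mixing angle can be defined from the heavy quark limit, from the flavor SU(3) limit, or from lattice interpolating fields. We show that these definitions agree up to relative order $1/N_c^2$, to all orders in $m_s$ and $1/m_Q$. The leading chiral contribution to the difference of the first two is finite, and we calculate it. We then derive a mass relation between the charm and bottom angles whose error is suppressed jointly by SU(3) breaking, $1/m_c$ and $1/N_c$. After a factor of two is corrected in the analysis of a published lattice matrix element, it gives $|\theta_c|=1.2^\circ\pm0.3^\circ$. For positive $\theta_c$, which the hyperon masses favor, the mass relation gives $\theta_b=0.11^\circ\pm0.15^\circ$. The other sign gives $-0.45^\circ\pm0.15^\circ$.
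\end{abstract}

\section{Introduction}

The hyperfine splittings of the $\varSigma_Q$ and $\varXi_Q'$ baryons ($Q=c,b$) are now known to about one percent or better \cite{PDG,LHCbSigma,LHCbXi}. This resolves effects that break flavor SU(3) and heavy quark spin symmetry together, and that can be studied in Heavy Quark Effective Theory (HQET) \cite{HQET}. The mixing of $\varXi_Q$ with $\varXi_Q'$ is such an effect.

Extending Ref.~\cite{Ito}, Matsui \cite{Matsui} obtained $|\theta_c|=8.12^\circ\pm0.80^\circ$ and $|\theta_b|=4.51^\circ\pm0.79^\circ$ from an HQET mass formula. There are also estimates from quark models \cite{Franklin,Kim} and QCD sum rules \cite{Aliev,Sun}, and analyses of weak decays have used $|\theta_c|=16^\circ$--$25^\circ$ \cite{Decays}. The best determinations come from lattice QCD. Two-point functions give $1.20(9)(2)^\circ$ \cite{Lat1}. A method designed to be independent of the interpolating fields gives $0.81(5)(20)^\circ$ \cite{Lat2}. We know of no lattice value of $\theta_b$.

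These works do not all calculate the same quantity. Boyd, Lu and Savage \cite{BLS} pointed out that in field theory no single angle describes all processes, and they expected an angle taken from the mass matrix to be scheme dependent. Kim, Nam and Baek \cite{Kim} recently compared three definitions numerically in a quark model. Neither the SU(3) expansion nor the heavy quark expansion controls this ambiguity, because in both it is of the same order as the angle itself.

In this paper we show that the $1/N_c$ expansion controls it, and that the term of relative order $1/N_c$ is absent [Eq.~(\ref{main1})]. The HQET angle can therefore be taken from the lattice. We also derive a relation that determines $\theta_b$ from $\theta_c$ and measured masses [Eq.~(\ref{main2})]. Its closest predecessors are the quark model formula of Franklin \cite{Franklin} and the operator analysis of Jenkins \cite{Jenkins}, which includes the off-diagonal mass. Franklin's formula turns out to be the $N_c\to\infty$ limit. Its $1/N_c$ correction is numerically larger than the mixing term, and our relation eliminates that correction at leading order in $1/m_Q$.

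\section{Mixing Angle of $\varXi_Q-\varXi_Q'$ in the Combined Expansion}

\subsection{Three definitions of the angle}

We write the HQET Lagrangian as
\begin{equation}
{\cal L}=\bar h_v\,iv\cdot D\,h_v+\frac{1}{2m_Q}\bar h_v(iD_\perp)^2h_v
+\frac{Z_Q}{4m_Q}\bar h_v\,g_s\sigma^{\mu\nu}G_{\mu\nu}h_v+O(1/m_Q^2).
\label{lag}
\end{equation}
The symmetry breaking parameters are $\eta=\Lambda_{\rm QCD}/m_Q$ and $\epsilon\propto m_s-m_q$, where $q=u,d$ and $2m_q+m_s$ is held fixed. The mass differences we need are
\begin{gather}
\Delta=M(\varXi_Q')-M(\varXi_Q)>0,\nonumber\\
\delta_\varXi=M(\varXi_Q^*)-M(\varXi_Q'),\qquad
\delta_\varSigma=M(\varSigma_Q^*)-M(\varSigma_Q).
\end{gather}
We work order by order in $1/N_c$, neglect decay widths and loops of $Q$, and do not display logarithms in error terms.

For odd $N_c$, the $\varXi_Q$ states contain $Q$, one $s$ quark, and a core of $N_c-2$ nonstrange quarks with spin and isospin $1/2$. We denote the three spins by $\SQ$, $\Ss$ and $\Sq$, and set $\vec\jmath=\Sq+\Ss$. The $\varSigma_Q^{(*)}$ states contain $Q$ and a core of $N_c-1$ quarks with spin and isospin 1. The two spin functions of the $\varXi_Q$ system with total spin $1/2$ are $|0\rangle$, which has $j=0$, and
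\begin{equation}
|1\rangle=\frac{2}{\sqrt3}\,(\Ss-\Sq)\cdot\SQ\,|0\rangle ,
\label{phase}
\end{equation}
which has $j=1$. This choice of phase fixes the sign of the angle. In a two-state model, $\varXi_Q$ and $\varXi_Q'$ would be the columns of
\begin{equation}
U(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
\end{equation}

In QCD the space spanned by the two states changes with the quark masses. What remains of $d\theta$ is the off-diagonal Berry connection \cite{Berry} of the normalized states at rest,
\begin{equation}
{\cal A}=\langle\varXi_Q'|\,d\,|\varXi_Q\rangle
=-\frac{\langle\varXi_Q'|\,dH_{\rm QCD}\,|\varXi_Q\rangle}{\Delta}
={\cal A}_\epsilon\,d\epsilon+{\cal A}_\eta\,d\eta .
\label{conn}
\end{equation}
It can be integrated from either symmetry limit:
\begin{equation}
\theta_H=\int_0^\eta{\cal A}_\eta(\epsilon,\eta')\,d\eta',\qquad
\theta_F=\int_0^\epsilon{\cal A}_\epsilon(\epsilon',\eta)\,d\epsilon' .
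\label{HF}
\end{equation}
To first order in $\eta$, $\theta_H$ is the admixture of the static $\varXi_Q'$ in the physical $\varXi_Q$. This is the angle that Ref.~\cite{Matsui} set out to find. To first order in $\epsilon$, $\theta_F$ is the admixture of the SU(3) sextet, which is the angle of Ref.~\cite{Lat2}.

The third definition uses interpolating fields $O_\alpha$, $\alpha=0,1$. We build them from the upper components of the quark fields, with spin function $|\alpha\rangle$ and with any rotationally invariant smearing that is independent of spin and flavor. The real matrix of overlaps with $n=\varXi_Q,\varXi_Q'$ has the polar decomposition
\begin{equation}
\langle{\rm vac}|O_\alpha|n\rangle=\left[Z\,U(\theta_Z)\right]_{\alpha n},\qquad Z=Z^T>0 .
\label{polar}
\end{equation}
This defines $\theta_Z$. The fit in Ref.~\cite{Lat1} has this form with $Z$ taken to be diagonal.

For a real $2\times2$ matrix $V$ we define
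\begin{equation}
\ang V=\arg\left[V_{00}+V_{11}+i(V_{10}-V_{01})\right].
\end{equation}
It is unchanged by a positive rescaling of $V$, and direct multiplication gives
\begin{equation}
\ang\left[U(\alpha)VU(\beta)\right]=\alpha+\beta+\ang V .
\label{add}
\end{equation}

\subsection{Agreement of the definitions}

Our dynamical input is the standard counting rule for large $N_c$ baryons \cite{Witten,LargeN}. Regard a Euclidean baryon correlator $C$ as an operator on the spins of its $N_c$ valence lines. Then $\log C$ is a sum of connected clusters, and a cluster on $k$ given lines is $O(N_c^{1-k})$. The rule concerns color factors only. It holds for any quark masses, including masses that change with time, and with the vertex $\bar c\gamma^0b$ on the heavy line.

Expand a cluster in Pauli matrices. Consider a term with Pauli matrices on $n$ core lines and on $h\le2$ of the lines $s$ and $Q$. Each further core line carries the unit matrix, costs $1/N_c$, and can be chosen in $O(N_c)$ ways. After these lines are summed, the coefficient is $O(N_c^{1-n-h})$. The sum over the $n$ distinct core lines is generated by
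\begin{equation}
\prod_{k=1}^{N_q}(1+\vec x\cdot\vec\sigma_k)
=(1-x^2)^{N_q/2}\exp\left(2\,\vec x\cdot\Sq\,\frac{\operatorname{artanh}x}{x}\right),
\end{equation}
where $N_q$ is the number of core lines and $x=|\vec x|$. The identity follows by quantizing the spins along $\vec x$. At order $x^n$, a term with $r\le n$ factors of $\Sq$ has at most $(n-r)/2$ factors of $N_q$. Its total order is therefore at most
\begin{equation}
N_c^{\,1-h-(n+r)/2}\le N_c^{\,1-(h+r)} .
\label{count}
\end{equation}
Thus a product of $p$ of the operators $\Sq,\Ss,\SQ$ has a coefficient $O(N_c^{1-p})$.

Three spins $1/2$ have five independent rotational scalars. They are the unit operator, the three scalar products, and $\chi=\Sq\cdot(\Ss\times\SQ)$. The correlator commutes with time reversal, which is antiunitary and reverses each spin. The coefficient of $\chi$ is therefore imaginary and the others are real. Exponentiating $\log C$, we obtain
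\begin{equation}
C=c\left[1+\frac{b_1\,\Sq\cdot\Ss+b_2\,\Sq\cdot\SQ+b_3\,\Ss\cdot\SQ}{N_c}
+\frac{b_4}{N_c^2}\,i\chi\right],
\label{form}
\end{equation}
with $c>0$ and real $b_i=O(1)$.

In the basis $|0\rangle,|1\rangle$ the scalar products are real symmetric matrices, and $i\chi=[\Sq\cdot\Ss,\Sq\cdot\SQ]$ is real antisymmetric. So a rotation of the basis requires all three spins, and costs $1/N_c^2$. We call a real matrix \emph{admissible} if it is a positive multiple of
\begin{equation}
1+\frac{B}{N_c}+O(N_c^{-2}),\qquad B=B^T .
\end{equation}
Products and inverses of admissible matrices are admissible, and so is the positive square root of a symmetric one. Every admissible matrix has $\ang=O(N_c^{-2})$.

At fixed quark masses the other states with the same quantum numbers lie higher by $O(N_c^0)$. At each order in $1/N_c$ they can be dropped at large time $t$. The two-point function is then
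\begin{equation}
C(t)=Ze^{-Ht}Z,\qquad
H=U(\theta_Z)\begin{pmatrix}M(\varXi_Q)&0\\0&M(\varXi_Q')\end{pmatrix}U(-\theta_Z).
\label{Hdef}
\end{equation}
It is admissible by Eq.~(\ref{form}). Since $Z^2=C(t)C(2t)^{-1}C(t)$, both $Z$ and $e^{-Ht}=Z^{-1}C(t)Z^{-1}$ are admissible.

Now let the quark masses change at time zero, and mark the later quantities by a tilde. Let $V_{mn}=\langle\tilde m|n\rangle$ be the overlaps of the mass eigenstates, up to a common factor. The correlator becomes
\begin{equation}
\tilde Ze^{-\tilde H\tilde t}\left[U(\tilde\theta_Z)\,V\,U(-\theta_Z)\right]e^{-Ht}Z .
\end{equation}
It is admissible, and so are the four factors outside the bracket. Hence the bracket is admissible, and Eq.~(\ref{add}) gives
\begin{equation}
\ang V=\theta_Z-\tilde\theta_Z+O(N_c^{-2}).
\label{overlap}
\end{equation}
Derivatives with respect to the masses do not alter the color counting. For an infinitesimal change, Eq.~(\ref{overlap}) therefore reads ${\cal A}=d\theta_Z+O(N_c^{-2})$.

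At $\eta=0$ the two states have different conserved $j$, and at $\epsilon=0$ they belong to different SU(3) representations. On each axis $C(t)$ is diagonal and the component of ${\cal A}$ along the axis is zero. All three angles thus vanish on both axes. Integration along the paths in Eq.~(\ref{HF}) gives our first result,
\begin{equation}
\theta_H=\theta_Z+O\!\left(\frac{\epsilon\eta}{N_c^2}\right),\qquad
\theta_F=\theta_Z+O\!\left(\frac{\epsilon\eta}{N_c^2}\right).
\label{main1}
\end{equation}
The angle itself is $O(\epsilon\eta N_c^0)$, because $H_{10}$ and $\Delta$ are both $O(1/N_c)$. We have not expanded in $\epsilon$ or $\eta$; the factor $\epsilon\eta$ only records the vanishing on the axes. Since $\theta_H$ does not refer to the smearing, the dependence of $\theta_Z$ on it also starts at $1/N_c^2$.

The same argument applies to the zero recoil matrix $V_{mn}=\langle m_c|\bar c\gamma^0b|n_b\rangle$ of the transitions $\varXi_b^{(\prime)}\to\varXi_c^{(\prime)}$. It connects the angles with physical form factors:
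\begin{equation}
\frac{V_{10}-V_{01}}{V_{00}+V_{11}}=\tan(\theta_b-\theta_c)+O(N_c^{-2}).
\label{recoil}
\end{equation}
This is the form in which the quark model expression quoted in Ref.~\cite{BLS} holds in QCD.

\subsection{The remaining difference in chiral perturbation theory}

The definitions do not agree exactly. We calculate the leading chiral contribution to $\theta_F-\theta_H$ at order $\epsilon\eta$, for $N_c=3$. At $\epsilon=\eta=0$ the octet mesons have a mass $m$, and the sextet lies above the antitriplet by $\Delta_0<m$. We count $\Delta_0\sim m$. The leading meson coupling \cite{Cho} and the hyperfine interaction can be written as
\begin{equation}
H_\pi=\frac1f X^{ia}\partial_i\pi^a,\quad
X^{ia}=g\sum_{k=1,2}\sigma_k^it_k^a,\quad
W=\frac{2\delta}{3}\,\vec\jmath\cdot\SQ .
\end{equation}
Here $f=92$ MeV, $t^a=\lambda^a/2$, and $\delta$ is the sextet hyperfine splitting. The constant $g$ equals $g_T$ between the antitriplet and the sextet, and $g_S$ within the sextet. By the Wigner--Eckart theorem this notation involves no model assumption. With $D=m_K^2-m_\pi^2$, the squared masses of $\pi$, $K$ and the eighth meson are shifted by $\mu_a=-2D/3$, $D/3$ and $2D/3$.

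By Eq.~(\ref{conn}), $\theta_{H,F}=-\Gamma_{H,F}/\Delta_0$. Both $\Gamma$'s are sums of the same $0\to1$ graphs, with one spin breaking and one flavor breaking insertion. The energy $\Delta_0$ enters at the spin breaking insertion in $\Gamma_H$, and at the flavor breaking insertion in $\Gamma_F$.

Contact terms without derivatives cancel in the difference. A graph with an insertion on an external leg vanishes, because the rest of the graph respects one of the two symmetries. If both insertions are on the internal baryon line, the sum of their two orderings is the same in $\Gamma_H$ and $\Gamma_F$. There remains the loop with $W$ on the internal sextet and $\mu_a$ on the meson:
\begin{equation}
\Gamma_F-\Gamma_H=\frac{K}{6\pi^2f^2}\int_0^\infty dk\,k^4(L_F-L_H),\qquad
K=\sum_a\mu_a\langle1|X^{ia}WX^{ia}|0\rangle .
\label{loop}
\end{equation}

Since $\vec\jmath\,|0\rangle=0$, we have for each $a$
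\[
X^{ia}j^lX^{ia}|0\rangle=i\varepsilon^{lin}X^{ia}X^{na}|0\rangle
=-2g_Sg_T\sum_k\sigma_k^l(t_k^a)^2|0\rangle .
\]
The values of $\sum_a\mu_a(t^a)^2$ on $q$ and on $s$ differ by $\frac34\mu_\pi-\frac12\mu_K-\frac14\mu_8=-\frac56D$. Equation~(\ref{phase}) then gives
\begin{equation}
K=-\frac{5}{3\sqrt3}\,g_Sg_T\,\delta\,D .
\end{equation}

Let $\omega=\sqrt{k^2+m^2}$, and let $d_0=\omega+\Delta_0$ and $d_1=\omega$ be the energy denominators before and after the energy enters. Time ordered perturbation theory gives
\begin{align}
L_H&=\frac{d}{d\omega^2}\,\frac{1}{2\omega d_0d_1},\\
L_F&=\frac{1}{4\omega^2}\left(\frac{\partial}{\partial d_0}+\frac{\partial}{\partial d_1}\right)
\left[\frac{1}{d_0d_1}+\frac{1}{(2\omega+\Delta_0)d_0}+\frac{1}{(2\omega-\Delta_0)d_1}\right].
\end{align}
The derivatives produce the insertion that carries no energy. The last two terms in the bracket describe annihilation and creation of a meson pair. The difference is
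\begin{align}
L_F-L_H&=\frac{1}{4\omega^2}\left[\frac{1}{\omega d_0d_1}-\frac{1}{(2\omega+\Delta_0)d_0^2}-\frac{1}{(2\omega-\Delta_0)d_1^2}\right]\nonumber\\
&=-\frac{\Delta_0^2\,(5\omega+2\Delta_0)}{4\omega^4(\omega+\Delta_0)^2(4\omega^2-\Delta_0^2)} .
\end{align}
The integral in Eq.~(\ref{loop}) converges. With $u=k/\omega$ and $y=(\Delta_0/m)\sqrt{1-u^2}$, we find
\begin{gather}
\theta_F-\theta_H=-\frac{5g_Sg_T}{18\sqrt3}\,\frac{\delta\,\Delta_0}{(4\pi f)^2}\,\frac{m_K^2-m_\pi^2}{m^2}\,\Phi,
\label{chiral}\\
\Phi=\int_0^1\frac{5u^4\,(1+2y/5)\,du}{(1+y)^2(1-y^2/4)} .\nonumber
\end{gather}
For $0\le y\le1$ the denominator is at least $1+2y$, so $0<\Phi\le1$.

For charm we take the multiplet averages $\delta=67$ MeV, $\Delta_0=172$ MeV and $m=412$ MeV, with $D/m^2=1.33$. Equation~(\ref{chiral}) becomes $-0.11^\circ\,g_Sg_T\Phi$. The width of $\varSigma_c\to\varLambda_c\pi$ gives $g_T\simeq0.7$, and $g_S=g_T$ at large $N_c$. With these couplings the magnitude is below $0.06^\circ$. A local operator can distinguish the two angles only through an extra time derivative. Such a term is of higher chiral order, although it need not be numerically smaller.

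\subsection{Mass relation}

We include $\varXi_Q^*$ in the matrix $H$ of Eq.~(\ref{Hdef}). Since $H$ is real and symmetric, its general form is
\begin{equation}
H=M_0+a\,\Sq\cdot\Ss+a_q\,\Sq\cdot\SQ+a_s\,\Ss\cdot\SQ .
\end{equation}
It follows that $M(\varXi_Q^*)-H_{11}=\frac34(a_q+a_s)$ and $H_{10}=-\frac{\sqrt3}{4}(a_q-a_s)$. Comparison with Eq.~(\ref{Hdef}) gives, for $\theta=\theta_Z$,
\begin{equation}
\tfrac34(a_q+a_s)=\delta_\varXi+\Delta\sin^2\theta,\qquad
\tfrac34(a_q-a_s)=\sqrt3\,\Delta\sin\theta\cos\theta .
\label{exact}
\end{equation}

We first compare these identities with Ref.~\cite{Matsui}, whose formula is
\begin{equation}
\sin^2\theta=\frac{\delta_\varXi-\delta_\varSigma}{\Delta+2(\delta_\varXi-\delta_\varSigma)} .
\label{old}
\end{equation}
It assumes an SU(3) symmetric chromomagnetic matrix element, $\frac34(a_q+a_s)=\delta_\varSigma$, and it leaves $H_{10}$ out of the masses. If $H_{10}$ is kept, the same assumption and the same data give $\sin^2\theta_c=(\delta_\varSigma-\delta_\varXi)/\Delta=-0.021(4)$, which is impossible. The assumption fails because it neglects a term $O(\epsilon\eta)$, while the level repulsion $\Delta\sin^2\theta$ is only $O(\epsilon^2\eta^2)$. The latter counting was already raised against Ref.~\cite{Ito} in Ref.~\cite{BLS}. Equation~(\ref{old}) therefore measures the SU(3) breaking of the hyperfine splitting, and the angles it yields scale as $m_Q^{-1/2}$. Indeed $8.12/4.51=1.80$ is close to $(\delta_\varSigma^c/\delta_\varSigma^b)^{1/2}=1.84$.

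A relation of first order in $\theta$ follows from the sum of the identities (\ref{exact}). The spin dependent mass term of $\varSigma_Q^{(*)}$ is $a_q^\varSigma\,\Sq\cdot\SQ$, with $\delta_\varSigma=\frac32a_q^\varSigma$. Hence the quantity
\begin{equation}
R_Q=\frac{\delta_\varXi+2\Delta\sin\theta\,\sin(\theta+60^\circ)}{\delta_\varSigma}
\label{R}
\end{equation}
equals $a_q/a_q^\varSigma$ for $\theta=\theta_Z$. It measures how the coupling of $Q$ to a nonstrange quark changes when a spectator is made strange. It has three properties.

First, $R_Q=1$ at $\epsilon=0$, where $\theta=0$ and $\delta_\varXi=\delta_\varSigma$.

Second, $R_Q=1+O(1/N_c)$ for all quark masses. To order $1/N_c$ we have $\log C(t)=2\log Z-Ht$. By Eq.~(\ref{count}), the leading $\Sq\cdot\SQ$ term comes from clusters with Pauli matrices on $Q$ and on one core line. A cluster that also contains the $s$ line costs $1/N_c$, with no compensating sum over lines. The other clusters are the same for $\varXi_Q$ and $\varSigma_Q$, except that their lines are chosen from $N_c-2$ or from $N_c-1$ core quarks. This is again a relative change $O(1/N_c)$. By Eq.~(\ref{main1}), replacing $\theta_Z$ with $\theta_H$ or $\theta_F$ changes $R_Q$ by $O(\epsilon/N_c^2)$, so the property holds for these angles too.

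Third, for $\theta=\theta_H$ or $\theta_F$, $R_Q$ is independent of $Q$ up to $O(\eta)$. Each of $\delta_\varSigma$, $\delta_\varXi$ and $\theta$ needs one insertion of the last operator in Eq.~(\ref{lag}). Each is therefore $Z_Q/m_Q$ times a static matrix element, with relative corrections $O(\eta)$. The gap $\Delta$ has a finite static limit, and $Z_Q/m_Q$ cancels in Eq.~(\ref{R}).

Together these give $R_Q=1+(\epsilon/N_c)\left[\rho+O(\eta)\right]$, where $\rho(\epsilon,N_c)=O(1)$ does not depend on $Q$. Eliminating $\rho$ gives our second result,
\begin{multline}
\frac{\delta_\varXi^b+2\Delta^b\sin\theta_b\sin(\theta_b+60^\circ)}{\delta_\varSigma^b}\\
=\frac{\delta_\varXi^c+2\Delta^c\sin\theta_c\sin(\theta_c+60^\circ)}{\delta_\varSigma^c}
+O\!\left(\frac{\epsilon\,(\eta_c-\eta_b)}{N_c}\right).
\label{main2}
\end{multline}
Either definition in Eq.~(\ref{HF}) may be used, provided it is the same on both sides.

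Franklin's formula \cite{Franklin} is the statement $R_Q=1$, which has an error $O(\epsilon/N_c)$. Simple heavy quark scaling, $\theta\Delta\propto\delta_\varSigma$, has an error $O(\epsilon\eta_c)$ in the same normalization. Equation~(\ref{main2}) is one order more accurate than each.

\subsection{Numerical values}

The charm angle $\theta_F$ follows from the matrix element calculated in Ref.~\cite{Lat2}. At the SU(3) symmetric point, that paper finds $M_{\bar3}=2.395(7)$ GeV, $M_6=2.500(3)$ GeV, and $|M_{\bar ss}|=0.131(8)$ GeV for the $\bar3$--$6$ matrix element of $\bar ss$. Its Eq.~(30) shows that the value between unit normalized states is $M_{\bar ss}/(2\sqrt{M_{\bar3}M_6})$. To first order in $\epsilon$, Eq.~(\ref{conn}) gives
\begin{equation}
|\theta_F|=\frac{(m_s-m_q)\,|M_{\bar ss}|}{2\sqrt{M_{\bar3}M_6}\,(M_6-M_{\bar3})}
\simeq\frac{(m_s-m_q)\,|M_{\bar ss}|}{M_6^2-M_{\bar3}^2}.
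\label{lat}
\end{equation}
Equation~(31) of Ref.~\cite{Lat2} has $\sin2\theta$ on the left, and so gives half of this angle. The factor is lost in its Eqs.~(18)--(20), where the matrix element is added to $2M^2$. On the diagonal, that prescription would shift $M^2$ by half of the Feynman--Hellmann value.

With the choice $m_s-m_q=0.12$ GeV of Ref.~\cite{Lat2}, the corrected angle would be $1.62^\circ$. However, the matrix element is not renormalized. Taking $\bar ss$ to be normalized as in the lattice action, we must multiply it by the bare mass difference. This is $0.2770-0.2315=0.0455$ in lattice units, or 83 MeV at the spacing 0.108 fm. Equation~(\ref{lat}) then gives $1.21(12)^\circ$. The two-point analyses on the same ensemble give $1.00(5)^\circ$ and $1.09(6)^\circ$ \cite{Lat1}, consistent with Eq.~(\ref{main1}). We add the 20\% uncertainty that Ref.~\cite{Lat2} estimates for the use of this one ensemble, and obtain
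\begin{equation}
|\theta_c|=1.2^\circ\pm0.3^\circ .
\end{equation}

Table~\ref{masses} lists the mass differences. We use the $ddQ$ and $dsQ$ states. Since $d$ and $s$ have equal charges, $R_Q=1$ then holds at $m_s=m_d$ even with electromagnetism included.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
[MeV] & $c$ & $b$\\
\hline
$\delta_\varSigma$ & $64.73\pm0.25$ & $19.09\pm0.22$\\
\hline
$\delta_\varXi$ & $67.46\pm0.56$ & $20.61\pm0.03$\\
\hline
$\Delta$ & $108.3\pm0.4$ & $138.1\pm0.8$\\
\hline
\end{tabular}
\end{center}
\caption{Mass differences of the neutral charmed baryons and the negatively charged bottom baryons \cite{PDG,LHCbSigma,LHCbXi}.}
\label{masses}
\end{table}

These values give $R_c=1.104(18)$ if $\theta_c>0$, and $R_c=0.982(18)$ if $\theta_c<0$. There is one mass at which $R_Q$ is known without lattice input. For $m_Q=m_s$, the symmetry between $Q$ and $s$ gives $a=a_q$. The states in which $sQ$ has spin 1 are then the ordinary $\varXi$ and $\varXi^*$, and they are split by $\frac32a_q$. The tabulated hyperon masses \cite{PDG} give
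\begin{equation}
R_s=\frac{M(\varXi^{*-})-M(\varXi^-)}{M(\varSigma^{*-})-M(\varSigma^-)}=\frac{213.3}{189.8}=1.12 .
\end{equation}
For $\theta_c>0$ the spectator effect is nearly the same at $m_s$ and at $m_c$. For $\theta_c<0$ it would have to disappear between them. We adopt the positive sign on this evidence, which is not a proof.

To estimate the remainder in Eq.~(\ref{main2}) we take $\epsilon=0.3$, $\Lambda_{\rm QCD}=0.5$ GeV, $m_c=1.4$ GeV and $m_b=4.8$ GeV. This gives $\pm0.025$, about as large as the whole change from $R_s$ to $R_c$. For a small angle, Eq.~(\ref{main2}) becomes $\theta_b=(R_c\delta_\varSigma^b-\delta_\varXi^b)/(\sqrt3\,\Delta^b)$, and we find
\begin{equation}
\theta_b=0.11^\circ\pm0.07^\circ\,({\rm masses})\pm0.07^\circ\,(\theta_c)\pm0.12^\circ\,({\rm truncation}).
\end{equation}
The combined error is $0.15^\circ$. A negative $\theta_c$ would give $\theta_b=-0.45^\circ\pm0.15^\circ$.

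\section{Summary and Discussion}

The heavy quark, flavor and interpolating field definitions of the $\varXi_Q-\varXi_Q'$ mixing angle agree up to relative order $1/N_c^2$. The charm and bottom angles obey the mass relation (\ref{main2}). Both results rest on the standard large $N_c$ and heavy quark counting rules, and use no model of the baryon. The numerical values depend in addition on one lattice matrix element, on the sign of $\theta_c$, and on an estimate of the truncation error. Table~\ref{angles} compares them with earlier results.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\theta_c$ & $\theta_b$\\
\hline
This work ($\theta_c>0$) & $1.2^\circ\pm0.3^\circ$ & $0.11^\circ\pm0.15^\circ$\\
\hline
HQET mass formula \cite{Matsui} & $8.12^\circ\pm0.80^\circ$ & $4.51^\circ\pm0.79^\circ$\\
\hline
Lattice, two-point \cite{Lat1} & $1.20^\circ\pm0.09^\circ$ & --\\
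\hline
Lattice, three-point \cite{Lat2} & $0.81^\circ\pm0.21^\circ$ & --\\
\hline
QCD sum rules \cite{Aliev} & $5.5^\circ\pm1.8^\circ$ & $6.4^\circ\pm1.8^\circ$\\
\hline
QCD sum rules \cite{Sun} & $1.2^\circ$--$2.8^\circ$ & $0.28^\circ$--$0.34^\circ$\\
\hline
Quark model with hybrids \cite{Kim} & $2.67^\circ$--$3.16^\circ$ & $0.42^\circ$--$0.48^\circ$\\
\hline
\end{tabular}
\end{center}
\caption{Mixing angles. The earlier results are quoted as magnitudes. Our $\theta_c$ is a reanalysis of the matrix element of Ref.~\cite{Lat2}.}
\label{angles}
\end{table}

For either sign, the central value of $|\theta_b|$ is at most about a tenth of the previous HQET value, and the error is five times smaller. Our range is wider than that of Ref.~\cite{Sun} and compatible with it, but it requires no condensates or continuum model. It does not yet establish that $\theta_b$ differs from zero. A lattice calculation of $|\theta_b|$ would test Eq.~(\ref{main2}) and help to fix the sign of $\theta_c$.

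Our numbers refer to $\theta_F$. The natural size of the angle is $\epsilon\,\delta_\varSigma/(2\sqrt3\,\Delta)$, which is $3^\circ$ for charm and $0.7^\circ$ for bottom. By Eq.~(\ref{main1}), a change to $\theta_H$ or $\theta_Z$ should shift the angles by no more than about $0.3^\circ$ and $0.08^\circ$. The explicit calculations give less. The chiral loop (\ref{chiral}) is below $0.06^\circ$, and a similarly small term proportional to $\delta\Delta_0/f^2$ was found in the zero recoil amplitude in Ref.~\cite{BLS}. In the valence model of Ref.~\cite{Kim}, the source and mass operator angles for charm differ by about $0.1^\circ$. The spin probability angle of that paper also counts admixtures of excited states, so Eq.~(\ref{main1}) does not apply to it.

The choice among the definitions studied here therefore cannot explain the difference between the lattice values and the angles of $8^\circ$--$25^\circ$ inferred from mass formulas and weak decays.

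\end{document}
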